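\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gy}{\mathrm{gy}}
\newcommand{\gavg}[1]{\langle #1\rangle}
\newcommand{\hmu}{\widehat\mu}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Gyrokinetics from one exact identity:\\ a short proof of existence and error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Possanner proved that, for a charged particle in a strong magnetic field, a change of coordinates
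polynomial in the small parameter removes the gyro-angle from the Lagrangian to any prescribed
order. We give a short proof of this theorem, with the same ansatz, the same reduced Lagrangian and
the same finite regularity of the fields. The transformed Lagrangian is written in closed form
before any expansion is made. This turns the problem into a regular perturbation of the motion in
a uniform field, and every order is settled by the same explicit linear system. The
transformation is independent of the electromagnetic gauge at all orders. We also derive
Possanner's error bound between the gyrokinetic and the Vlasov solution.
\end{abstract}

\bigskip
{\bf AMS subject classification:} 34C29, 70H09, 78A35, 82D10.

\section{Introduction}

A charged particle in a strong magnetic field turns around a field line on a time scale
$\eps\ll1$, while the center of the turn, the gyro-center (GY), moves on a time scale of order one.
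The distribution $f$ of an ensemble of such particles obeys the Vlasov equation
\begin{equation}\label{Vlasov}
 \frac{d}{dt}f(x(t),v(t),t)=0\,,
\end{equation}
whose characteristics carry the fast rotation. Gyrokinetic models remove this rotation. One can
derive them by expanding $f$, by averaging the characteristics, or by changing coordinates in the
Lagrangian until the gyro-angle drops out. The last method, variational averaging (VA), goes back
to Littlejohn \cite{Littlejohn} and retains the Hamiltonian structure.

Possanner \cite{Possanner} made VA rigorous for time-dependent electromagnetic fields of finite
regularity. The present article gives a self-contained and much shorter route to
\begin{itemize}
 \item the existence of a polynomial GY-transformation of any order, with $C^2$ generators, which
 is the main theorem of \cite{Possanner} (Theorem~\ref{thm:exist});
 \item a representation of the transformed Lagrangian through the fields at all orders, as
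 conjectured in \cite[Section~5.1.2]{Possanner} (Proposition~\ref{prop});
 \item the error estimate for the gyrokinetic equation (Theorem~\ref{thm:error}).
\end{itemize}

The existence proof in \cite{Possanner} has three parts. All Taylor coefficients of the transformed
Lagrangian are computed as nested sums. An induction then fixes the generators, two of which stay
undetermined until the following order. A second induction reads off their regularity from the
sums. Here no general Taylor coefficient is computed. We integrate the potentials along the segment
from the gyro-center to the particle, \emph{leaving the displacement between them unknown}. The
result is an exact identity in which nothing is singular at $\eps=0$, and in which each space or
time derivative of an unknown comes with a factor $\eps$. By the first property, the linearization
at the uniform-field solution settles every order. By the second, each order costs at most one
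derivative. The whole proof is contained in Sections~\ref{sec:proofprop} and~\ref{sec:proofthm}.

The individual ingredients have earlier sources. The closest all-orders argument is that of Parra
and Calvo \cite[Section~3.2]{ParraCalvo}, for electrostatic gyrokinetics with finite Larmor radius
in a static magnetic field. They first make a non-perturbative change of variables, expand the
resulting Lagrangian, and then apply a second, polynomial change of variables, working at the level
of asymptotic series. We use their way of counting the velocity components of the Lagrangian one
order higher than the others, but we need only one near-identity transformation and no preparatory
expansion. The triangular solution of the linear system is, in substance, that of
\cite{Littlejohn,ParraCalvo,Possanner}. Integration along a segment is the classical Poincar\'e, or
multipolar, gauge. Burby and Brizard \cite{BurbyBrizard} applied it to the perturbed fields to
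obtain a gauge-free gyrokinetic theory. What we add is its use for the total field and the full
unknown displacement, together with the resulting proof of the theorem at finite regularity.

Let us also mention the other approaches. Lie-transform recursions are developed in
\cite{BSQ,GV,LGL}; in \cite{GV} a fixed matrix governs the high orders after a separate treatment
of the low ones. Kruskal's theory \cite{Kruskal,BurbySquire} and the recent induction in
\cite{StephensBurby} normalize the vector field as a formal series. Polynomial transforms are used
further in \cite{ZoniPossanner}, and rigorous results by different methods include
\cite{FrenodLutz,FilbetRodrigues,BoscainGerner}.

Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:results} states the results.
Section~\ref{sec:express} lists the first-order terms. The main proofs are collected in
Section~\ref{sec:proofs}, and Section~\ref{sec:concl} concludes.

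\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a vector field $A$ we set $(\nabla A)_{ij}=\pa_iA_j$, so that
$y\cdot\nabla A\cdot z=\sum_{i,j}y_i\,\pa_iA_j\,z_j$. We write $\TT=\RR/2\pi\mathbb Z$, and
$\gavg{G}$ for the mean of $G$ over the gyro-angle $\alpha\in\TT$.

\subsection{Equations of motion and scaling}

On an open set $\Omega_x\subset\RR^3$ the characteristics of \eqref{Vlasov} solve
\begin{equation}\label{Lorentz}
 \dot x=v\,,\qquad \dot v=\frac1\eps\,v\times B(x,t)+E(x,t)\,,\qquad B=B_0(x)+\eps B_1(x,t)\,,
\end{equation}
where $B_0=\nabla\times A_0$, $B_1=\nabla\times A_1$ and $E=-\nabla\phi-\pa_tA_1$. We put
$A=A_0+\eps A_1$.

\subsection{Variational formulation}

A Lagrangian $\gamma(q)\cdot\dot q$ is identified with the one-form $\gamma\cdot dq$. Its
Euler--Lagrange equations are
\begin{equation}\label{EL}
 \sum_j(\pa_i\gamma_j-\pa_j\gamma_i)\,\dot q_j=0\qquad\text{for all }i\,.
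\end{equation}
They are invariant under $C^2$ changes of coordinates. They are also unchanged when $dS$ with
$S\in C^2$ is added to $\gamma$; Lagrangians related in this way are called equivalent.
With $q=(x,v,t)$ and $\dot t=1$, system \eqref{Lorentz} is \eqref{EL} for
\begin{equation}\label{gamma}
 \gamma=\Big(v+\frac{A(x,t)}{\eps}\Big)\cdot dx-\Big(\frac{|v|^2}{2}+\phi(x,t)\Big)\,dt\,.
\end{equation}

\subsection{Change of coordinates}

Let $b=B_0/|B_0|$, let $(e_1,e_2,b)$ be a right-handed orthonormal frame on $\Omega_x$, and set
\[
 a(x,\theta)=e_1\sin\theta+e_2\cos\theta\,,\qquad c(x,\theta)=e_1\cos\theta-e_2\sin\theta\,.
\]
Then $a\times b=c$, $b\times c=a$, $\pa_\theta a=c$ and $\pa_\theta c=-a$. The preliminary map
$\tau':(x,v_\parallel,v_\perp,\theta,t)\mapsto(x,v,t)$ is given by
\begin{equation}\label{v}
 v=v_\parallel\,b(x)+v_\perp\,c(x,\theta)\,.
\end{equation}
The GY-coordinates are
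\[
 (r,u,w,\alpha,t)\in\Omega_\gy:=\Omega_x\times\RR\times(0,\infty)\times\TT\times\RR\,;
\]
in \cite{Possanner}, $u$ and $w$ are called $q_\parallel$ and $q_\perp$. An \emph{algebraic
GY-transformation} of order $N$ is a map $\tau^\eps$ that keeps $t$ fixed and has the form
\begin{equation}\label{tau}
 (x,v_\parallel,v_\perp,\theta)=(r,u,w,\alpha)+\sum_{n=1}^{N+1}\eps^n\,\mathbf G_n\,,\qquad
 \mathbf G_n=(\varrho_n,G_n^\parallel,G_n^\perp,G_n^\theta)\,,
\end{equation}
with generators $\mathbf G_n$ defined on $\Omega_\gy$. We denote by $\gamma^\eps$ the pull-back of
$\gamma$ under $\tau'\circ\tau^\eps$, and we define $\rho$ by $x=r+\eps\rho$.

From now on, fields and frame vectors without arguments are evaluated at $(r,\alpha,t)$, and
$\nabla$ acts on $r$. The symbol $d'$ is the differential in $(u,w,\alpha)$ alone, so that
$d=dr\cdot\nabla+dt\,\pa_t+d'$.

\section{Main results}\label{sec:results}

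\subsection{Preliminaries}

\begin{assumption}\label{ass}
Let $N\ge1$, $A_0\in C^{N+3}(\Omega_x)$, $A_1\in C^{N+2}(\Omega_x\times\RR)$ and
$\phi\in C^{N+1}(\RR;C^{N+2}(\Omega_x))$. The field $B_0$ does not vanish, and
$e_1,e_2\in C^{N+2}(\Omega_x)$.
\end{assumption}

Thus $B_0$ and the frame are $C^{N+2}$, while $B_1$ and $E$ are $C^{N+1}$ in $(x,t)$.

\begin{definition}\label{def:O}({\bf Remainders}.)
We write $G=O(\eps^k)$ if, on each compact subset of $\Omega_\gy$ and for all sufficiently small
$\eps$, the function $G$ and its first derivatives are continuous and bounded by $C\eps^k$. For
one-forms this refers to the coefficients.
\end{definition}

\begin{definition}({\bf GY-Lagrangian}.)
For a function $\mu$ on $\Omega_\gy$ let
\begin{equation}\label{gammamu}
 \gamma_\mu=\Big(u\,b+\frac{A_0}{\eps}+A_1\Big)\cdot dr+\eps\,\mu\,d\alpha
 -\Big(\frac{u^2+w^2}{2}+\phi\Big)\,dt\,.
\end{equation}
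\end{definition}

\begin{remark}
The conditions on the potentials are Assumption~1 of \cite{Possanner}. The conditions on $B_0$ and
the frame, the restriction $w>0$ and the local meaning of $O(\eps^k)$ are implicit there. Indeed,
the generators of \cite{Possanner} involve division by $|B_0|$ and by $w$, and $r+\eps\rho$ has to
lie in $\Omega_x$.
\end{remark}

\subsection{Existence of an algebraic GY-map $\tau^\eps$}

With $x_s=r+s\eps\rho$, introduce
\[
 \overline B=\int_0^1B(x_s,t)\,ds\,,\qquad \overline E=\int_0^1E(x_s,t)\,ds\,,\qquad
 \Pi=v+\Big(\int_0^1s\,B(x_s,t)\,ds\Big)\times\rho\,.
\]

\begin{prop}\label{prop}({\bf Closed form of $\gamma^\eps$}.)
Let the generators in \eqref{tau} and a function $\sigma$ be $C^2$, and let $\mu$ be any function.
Put $S=\int_0^1A(x_s,t)\cdot\rho\,ds+\eps\sigma$. Wherever the segment from $r$ to $x$ lies in
$\Omega_x$,
\begin{equation}\label{identity}
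 \gamma^\eps=\gamma_\mu+dS+\cD_r\cdot dr-\cD_t\,dt+\eps\,\cD'\,,
\end{equation}
with the defects
\begin{equation}\label{defects}
\begin{aligned}
 \cD_r&=v+\overline B\times\rho-u\,b+\eps\,(\nabla\rho\cdot\Pi-\nabla\sigma)\,,\\
 \cD_t&=\tfrac12\big(|v|^2-u^2-w^2\big)-\eps\,(\overline E\cdot\rho+\Pi\cdot\pa_t\rho-\pa_t\sigma)\,,\\
 \cD'&=\Pi\cdot d'\rho-d'\sigma-\mu\,d\alpha\,.
\end{aligned}
\end{equation}
\end{prop}

The proof is given in Section~\ref{sec:proofprop}.

\begin{theorem}\label{thm:exist}({\bf Existence of $\tau^\eps$}.)
Under Assumption~\ref{ass} there are generators $\mathbf G_1,\dots,\mathbf G_{N+1}\in
C^2(\Omega_\gy)$, functions $\mu_1,\dots,\mu_N\in C^2(\Omega_\gy)$ independent of $\alpha$, and a
$C^2$ function $S$ such that
\begin{equation}\label{result}
 \gamma^\eps=\gamma_\mu+dS+O(\eps^{N+1})\,,\qquad
 \mu=\frac{w^2}{2|B_0|}+\eps\,\delta\mu^{(N)}\,,\qquad
 \delta\mu^{(N)}=\sum_{n=1}^N\eps^{n-1}\mu_n\,.
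\end{equation}
For $n\le N$, both $\mathbf G_n$ and $\mu_n$ are of class $C^{N+2-n}$. The generators and the
$\mu_n$ are independent of $\eps$ and of the electromagnetic gauge.
\end{theorem}

The proof is given in Section~\ref{sec:proofthm}. With this $\mu$, the form $\gamma_\mu$ is the
Lagrangian $L_\gy^{(N)}$ of \cite[Theorem~1]{Possanner}. The term $\mu_N$ contributes
$O(\eps^{N+1})$ to $\gamma_\mu$, so it may be dropped, as it is there.

\begin{remark}
The constants in the proof depend only on $N$, on the compact set, on bounds for the fields, the
frame and their derivatives, and on a lower bound for $|B_0|$. Hence the results hold uniformly for
the guide fields $B_0(\eps_Bx)$, $0<\eps_B\le1$. This covers both orderings $\eps_B=1$ and
$\eps_B=\eps$ of \cite{Possanner}.
\end{remark}

\subsection{An error estimate for gyrokinetics}\label{sec:error}

We now use $\hmu=\mu$ as a coordinate in place of $w$, and call $z=(r,u,\hmu)$ the slow variables.
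Fix a compact set $Z\subset\Omega_x\times\RR\times(0,\infty)$ and an interval $I=[t_0,t_1]$, and
let $\eps$ be small. The function $\mu$ tends to $w^2/(2|B_0|)$ in $C^2$ on compact sets. By the
implicit function theorem, $\mu=\hmu$ therefore has a solution $w=W(z,t)$ close to
$\sqrt{2\hmu|B_0|}$, bounded in $C^2$ on a fixed neighborhood of $Z\times I$. Let $\widehat\tau$
denote this substitution. Since $\tau^\eps$ is $C^1$-close to the identity,
\[
 \tau_\gy^\eps=\tau'\circ\tau^\eps\circ\widehat\tau
\]
is a $C^2$ diffeomorphism from a neighborhood of $Z\times\TT\times I$ onto its image. In the new
coordinates,
\begin{equation}\label{gammahat}
 \gamma_\mu=\frac{A^*}{\eps}\cdot dr+\eps\,\hmu\,d\alpha-H\,dt\,,\qquad
 A^*=A+\eps\,u\,b\,,\qquad H=\frac{u^2+W^2}{2}+\phi\,.
\end{equation}
Put $B^*=\nabla\times A^*$, $B^*_\parallel=b\cdot B^*$ and $E^*=E-\nabla(W^2/2)$, and define
\begin{equation}\label{Lambda}
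 \Lambda(z,t)=\frac{1}{B^*_\parallel}\Big(\pa_uH\,B^*+\eps\,E^*\times b\,,\ B^*\cdot E^*\,,\ 0\Big)\,.
\end{equation}

\begin{lemma}\label{lem:slow}({\bf Slow dynamics}.)
The Euler--Lagrange equations of \eqref{gammahat} are
\begin{equation}\label{decoupled}
 \dot z=\Lambda(z,t)\,,\qquad \eps\,\dot\alpha=\pa_{\hmu}H(z,t)\,,
\end{equation}
and $\Lambda$ is Lipschitz in $z\in Z$ with a constant $\ell_\Lambda>0$ independent of $t\in I$ and
of small $\eps$. In the coordinates $\tau^\eps_\gy$, the solutions of \eqref{Lorentz} satisfy
\[
 \dot z=\Lambda(z,t)+\eps^NQ(z,\alpha,t,\eps)\,,
\]
where $|Q|$ has a bound $\|Q\|$ on $Z\times\TT\times I$ that is independent of small $\eps$.
\end{lemma}

The proof is given in Section~\ref{sec:proofslow}. A solution $F$ of the \emph{gyrokinetic
equation} is a function that is constant along the solutions of \eqref{decoupled}. That system
commutes with shifts of $\alpha$, so $\gavg F$ is constant along the solutions of $\dot z=\Lambda$.

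\begin{theorem}\label{thm:error}({\bf Error bound}.)
Let $f$ solve \eqref{Vlasov}, let $f_\gy=f\circ\tau^\eps_\gy$, and let $F$ solve the gyrokinetic
equation with initial value $F_0$. Suppose that
\[
 f_\gy(z,\alpha,t_0)=\gavg{F_0}(z)+\eps^N\widetilde f_0(z,\alpha)\,,
\]
where $\gavg{F_0}$ is Lipschitz on $Z$ with constant $\ell_0$ and $\widetilde f_0$ is bounded. Then
\[
 \big|\gavg F(z,t)-f_\gy(z,\alpha,t)\big|\le\eps^N\Big(\ell_0\,\frac{\|Q\|}{\ell_\Lambda}
 \big(e^{\ell_\Lambda(t-t_0)}-1\big)+\sup|\widetilde f_0|\Big)
\]
at every point $(z,\alpha,t)$, $t\in I$, whose exact and decoupled characteristics have their slow
components in $Z$ during $[t_0,t]$.
\end{theorem}

\begin{proof}
Let $(z(s),\alpha(s))$ be the exact characteristic through the point, and let $\bar z(s)$ solve
$\dot{\bar z}=\Lambda(\bar z,s)$ with $\bar z(t)=z$. By Lemma~\ref{lem:slow}, the distance
$\delta=|z-\bar z|$ satisfies $\delta(s)\le\int_s^t(\ell_\Lambda\delta+\eps^N\|Q\|)\,ds'$.
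Gronwall's inequality gives
\begin{equation}\label{gronwall}
 \delta(s)\le\eps^N\,\frac{\|Q\|}{\ell_\Lambda}\big(e^{\ell_\Lambda(t-s)}-1\big)\,.
\end{equation}
The difference to be estimated equals
$\gavg{F_0}(\bar z(t_0))-\gavg{F_0}(z(t_0))-\eps^N\widetilde f_0(z(t_0),\alpha(t_0))$, and the claim
follows.
\end{proof}

\begin{remark}
This is \cite[Theorem~2]{Possanner}, where both flows are taken to map the domain into itself. It
is enough to check the decoupled characteristic. If it stays at a fixed positive distance from the
complement of $Z$, then \eqref{gronwall} prevents the exact one from leaving $Z$ for small $\eps$.
\end{remark}

\section{Expressions at first order}\label{sec:express}

This section illustrates the construction and is not used in the proofs. Let
$\mathrm R=\nabla e_2\cdot e_1=\nabla a\cdot c$. The construction starts from $\varrho_1=w\,a/|B_0|$,
$v_0=ub+wc$ and $\Pi_0=ub+\frac12wc$. For these data the coefficients of $\eps$ in
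\eqref{defects} are
\begin{align*}
 p&=\varrho_1\cdot\nabla v_0+\big(B_1+\tfrac12\,\varrho_1\cdot\nabla B_0\big)\times\varrho_1
 +\nabla\varrho_1\cdot\Pi_0\,,\qquad\qquad h=-E\cdot\varrho_1\,,\\
 \kappa&=\big[\varrho_1\cdot\nabla v_0+\big(\tfrac12B_1+\tfrac13\,\varrho_1\cdot\nabla B_0\big)
 \times\varrho_1\big]\cdot d'\varrho_1\,.
\end{align*}
Insert them into the recursion \eqref{solution} below and use
$\gavg{a\cdot\nabla b\cdot c}=-\frac12\,b\cdot\nabla\times b$. This gives
\begin{align*}
 G_1^\parallel&=-\frac{w}{|B_0|}B_1\cdot c+\frac{w^2}{2|B_0|}\big(a\cdot\nabla b\cdot c-b\cdot\mathrm R\big)
 +\frac{uw}{|B_0|}\,b\cdot\nabla b\cdot a\,,\\
 G_1^\perp&=\frac{E\cdot a}{|B_0|}-\frac uw\,G_1^\parallel\,,\\
 \mu_1&=\frac{w^2}{2|B_0|^2}\Big(u\,b\cdot\mathrm R-\frac u2\,b\cdot\nabla\times b-B_1\cdot b\Big)\,.
\end{align*}
These agree with \cite[Section~4]{Possanner}, except that the term $u\,b\cdot\mathrm R$ in $\mu_1$
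carries a factor $2$ there. The factor $1$ is the one consistent with \eqref{decoupled} under a
rotation of $(e_1,e_2)$ by an angle $\vartheta(r)$, which adds $\vartheta$ to $\alpha$ and subtracts
$\nabla\vartheta$ from $\mathrm R$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop}}\label{sec:proofprop}

Let $\beta_s=\eps^{-1}A(x_s,t)\cdot dx_s-\phi(x_s,t)\,dt$, where $dx_s=dr+s\eps\,d\rho$. With all
fields evaluated at $(x_s,t)$,
\begin{align*}
 \pa_s\beta_s&=\rho\cdot\nabla A\cdot dx_s+A\cdot d\rho-\eps\,\rho\cdot\nabla\phi\,dt\,,\\
 d(A\cdot\rho)&=dx_s\cdot\nabla A\cdot\rho+A\cdot d\rho+\eps\,\rho\cdot\pa_tA_1\,dt\,.
\end{align*}
Since $\rho\cdot\nabla A-\nabla A\cdot\rho=B\times\rho$, the difference of the two lines is
$(B\times\rho)\cdot dx_s+\eps\,E\cdot\rho\,dt$. Integration over $0\le s\le1$ yields
\[
 \beta_1-\beta_0=d(S-\eps\sigma)+(\overline B\times\rho)\cdot dr+\eps\,(\Pi-v)\cdot d\rho
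 +\eps\,\overline E\cdot\rho\,dt\,.
\]
By \eqref{gamma} and \eqref{gammamu},
\[
 \gamma^\eps-\gamma_\mu=\beta_1-\beta_0+(v-ub)\cdot dr+\eps\,v\cdot d\rho-\eps\,\mu\,d\alpha
 -\tfrac12\big(|v|^2-u^2-w^2\big)\,dt\,.
\]
Substitute the first formula into the second, and split $d\rho$ and $d\sigma$ according to
$d=dr\cdot\nabla+dt\,\pa_t+d'$. This is \eqref{identity}. \qed

\subsection{Proof of Theorem \ref{thm:exist}}\label{sec:proofthm}

By Proposition~\ref{prop} it suffices to make the three defects $O(\eps^{N+1})$. We set
$G^\parallel_{N+1}=G^\perp_{N+1}=G^\theta_{N+1}=0$ and collect the unknowns in
\[
 U=(\rho,\,v_\parallel,\,v_\perp,\,\theta-\alpha,\,\sigma,\,\mu)=\sum_{n=0}^N\eps^nU_n\,,\qquad
 U_n=(\varrho_{n+1},G_n^\parallel,G_n^\perp,G_n^\theta,\sigma_n,\mu_n)\,,
\]
starting from
\[
 U_0=\Big(\frac{w\,a}{|B_0|}\,,\ u\,,\ w\,,\ 0\,,\ 0\,,\ \frac{w^2}{2|B_0|}\Big)\,.
\]

\paragraph{Regularity.}
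For $0\le n\le N$, let $\cP_n\subset C^2(\Omega_\gy)$ consist of the finite sums of terms
\[
 g(r,t)\,u^iw^j\cos k\alpha\,,\quad g(r,t)\,u^iw^j\sin k\alpha\,,\qquad
 g\in C^{N+2-n}\,,\quad i,k\in\mathbb N_0\,,\quad j\in\mathbb Z\,.
\]
Vectors and forms are treated by components. The $\cP_n$ are algebras, they increase with $n$, and
$\cP_0$ contains $U_0$, $a$, $b$, $c$, $w^{\pm1}$ and $|B_0|^{\pm1}$. Each $\cP_n$ is stable under
$\pa_u$, $\pa_w$, $\pa_\alpha$, under $\gavg{\cdot}$, and under taking the zero-mean primitive in
$\alpha$ of a zero-mean function. Call a function \emph{admissible} if it equals
$\sum_{n=0}^N\eps^ng_n+O(\eps^{N+1})$ with $g_n\in\cP_n$.

\begin{lemma}\label{lem:reg}
If $U_n\in\cP_n$ for $1\le n\le N$, then $\cD_r$, $\cD_t$ and $\cD'$ are admissible.
\end{lemma}

\begin{proof}
Sums and products of admissible functions are admissible, so we only check the factors in
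\eqref{defects}. The functions $U$ and $d'U$ are admissible. So are $\eps\nabla U$ and $\eps\pa_tU$,
because $\nabla$ and $\pa_t$ map $\cP_n$ into $\cP_{n+1}$ for $n<N$, and map $\cP_N$ into $C^1$.

Next let $g(x,t)$ be of class $C^{N+2-j}$, with $j=0$ or $1$. Taylor's formula gives
\[
 \eps^jg(x_s,t)=\sum_{k=0}^{N-j}\frac{s^k}{k!}\,\eps^{j+k}D_x^kg(r,t)[\rho,\dots,\rho]+O(\eps^{N+1})
\]
uniformly in $s\in[0,1]$, since the integral remainder involves only $\rho\in C^2$ and
$D_x^{N+1-j}g\in C^1$. The right-hand side is admissible because $D_x^kg\in\cP_{j+k}$. The case
$j=0$ covers $B_0$ and the frame, and $j=1$ covers $\eps B_1$ and $\eps E$. Finally, $\cos\theta$
and $\sin\theta$ are admissible by Taylor's formula at $\alpha$, since $\theta-\alpha$ is
admissible and $O(\eps)$. Hence $v$, $\overline B$, $\eps\overline E$ and $\Pi$ are admissible.
\end{proof}

\paragraph{Order zero.}
At $\eps=0$ we have $v=v_\parallel b(r)+v_\perp c(r,\theta)$, and the defects reduce to
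\begin{equation}\label{frozen}
 v+B_0\times\rho-ub\,,\qquad \tfrac12\big(|v|^2-u^2-w^2\big)\,,\qquad
 \big(v+\tfrac12B_0\times\rho\big)\cdot d'\rho-d'\sigma-\mu\,d\alpha\,.
\end{equation}
This is the problem for a uniform field, with $(r,t)$ as parameters. All three expressions vanish
at $U_0$, because there $v=v_0=ub+wc$ and
\begin{equation}\label{zero}
 B_0\times\varrho_1=-wc\,,\qquad \Pi=\Pi_0=ub-\tfrac12B_0\times\varrho_1\,,\qquad
 d'\varrho_1=\frac{a\,dw+w\,c\,d\alpha}{|B_0|}\,.
\end{equation}

\paragraph{Order $n$.}
Let $1\le n\le N$. Suppose that $U_k\in\cP_k$ has been chosen for $k<n$ so that, with
$U_n=\dots=U_N=0$, the defects have no terms of order below $\eps^n$. By Lemma~\ref{lem:reg}, their
coefficients of $\eps^n$ belong to $\cP_n$. Call them $p$, $h$ and
$\kappa=\kappa_u\,du+\kappa_w\,dw+\kappa_\alpha\,d\alpha$.

Now add $\eps^nU_n$ to $U$. At each point the defects are $C^2$ functions of $\eps$, $U$, $d'U$,
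$\eps\nabla U$ and $\eps\pa_tU$. Hence their lower coefficients do not change, and their
coefficient of $\eps^n$ changes by the linearization of \eqref{frozen} at $U_0$, applied to $U_n$.
To compute it, write
\[
 \xi=\varrho_{n+1}\,,\qquad \eta=G_n^\parallel\,b+G_n^\perp c-w\,G_n^\theta\,a\,,\qquad
 \psi=\sigma_n-\Pi_0\cdot\xi\,;
\]
here $\eta$ is the variation of $v$. The first two expressions in \eqref{frozen} vary by
$\eta+B_0\times\xi$ and $v_0\cdot\eta$. The third varies by
\begin{align*}
 &\big(\eta+\tfrac12B_0\times\xi\big)\cdot d'\varrho_1-\xi\cdot d'\Pi_0-d'\psi-\mu_n\,d\alpha\\
 &\qquad=\eta\cdot d'\varrho_1-(b\cdot\xi)\,du-d'\psi-\mu_n\,d\alpha\,,
\end{align*}
since $\xi\cdot d'\Pi_0=(b\cdot\xi)\,du+\frac12(B_0\times\xi)\cdot d'\varrho_1$ by \eqref{zero}. The
coefficients of $\eps^n$ therefore vanish exactly when
\begin{equation}\label{system}
\begin{gathered}
 p+\eta+B_0\times\xi=0\,,\qquad\qquad h+u\,G_n^\parallel+w\,G_n^\perp=0\,,\\
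 \kappa-d'\psi=(b\cdot\xi)\,du+\frac{w\,G_n^\theta}{|B_0|}\,dw
 +\Big(\mu_n-\frac{w\,G_n^\perp}{|B_0|}\Big)\,d\alpha\,.
\end{gathered}
\end{equation}
This system is triangular. Read from left to right and from top to bottom, its solution is
\begin{equation}\label{solution}
\begin{aligned}
 G_n^\parallel&=-b\cdot p\,, &
 G_n^\perp&=-\frac{h+u\,G_n^\parallel}{w}\,,\\
 \mu_n&=\Big\langle\kappa_\alpha+\frac{w\,G_n^\perp}{|B_0|}\Big\rangle\,, &
 \pa_\alpha\psi&=\kappa_\alpha+\frac{w\,G_n^\perp}{|B_0|}-\mu_n\,,\quad\gavg\psi=0\,,\\
 G_n^\theta&=\frac{|B_0|}{w}\,(\kappa_w-\pa_w\psi)\,,\qquad &
 \xi&=(\kappa_u-\pa_u\psi)\,b+\frac{b\times(p+\eta)}{|B_0|}\,.
\end{aligned}
\end{equation}
Indeed, the choice of $G_n^\parallel$ makes $p+\eta$ orthogonal to $b$, so that
$B_0\times\xi=-(p+\eta)$. The remaining equations of \eqref{system} hold by inspection. Every
operation in \eqref{solution} preserves $\cP_n$. Thus $U_n\in\cP_n$, and $\mu_n$ is independent of
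$\alpha$. This completes the induction.

After step $N$, Lemma~\ref{lem:reg} shows that the defects are $O(\eps^{N+1})$, and \eqref{identity}
gives \eqref{result}. The stated regularity follows from $U_n\in\cP_n$. The construction uses only
\eqref{defects}, which contains the fields and the frame but no potential, so the $U_n$ are gauge
independent. \qed

\subsection{Proof of Lemma \ref{lem:slow}}\label{sec:proofslow}

The function $H$ is bounded in $C^2$, and $B^*_\parallel$ tends uniformly to $|B_0|$. Hence
$\Lambda$ is bounded in $C^1$ on a fixed neighborhood of $Z\times I$. As $Z$ is compact, this gives
the uniform Lipschitz constant.

By Theorem~\ref{thm:exist}, the exact solutions satisfy \eqref{EL} for the form
$\gamma_\mu+\eps^{N+1}\zeta$, where $\zeta$ is bounded in $C^1$. With $\dot t=1$, the equations for
$r$, $u$, $\hmu$ and $\alpha$ read
\[
 \frac{\dot r\times B^*}{\eps}-\dot u\,b+E^*=y_r\,,\quad b\cdot\dot r-\pa_uH=y_u\,,\quad
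 \eps\dot\alpha-\pa_{\hmu}H=y_{\hmu}\,,\quad -\eps\,\dot{\hmu}=y_\alpha\,,
\]
where $y_i=-\eps^{N+1}\sum_j(\pa_i\zeta_j-\pa_j\zeta_i)\,\dot q_j$. Take the vector product of the
first equation with $b$, and its scalar product with $B^*$. This gives
\[
 B^*_\parallel\,\dot r=(\pa_uH+y_u)\,B^*+\eps\,(E^*-y_r)\times b\,,\qquad
 B^*_\parallel\,\dot u=B^*\cdot(E^*-y_r)\,.
\]
For $\zeta=0$ we obtain \eqref{decoupled}.

In general, let $m=1+|\dot z|+\eps|\dot\alpha|$. Then $|y_i|\le C\eps^Nm$ for all $i$. By
antisymmetry, $y_\alpha$ does not contain $\dot\alpha$, so $|y_\alpha|\le C\eps^{N+1}m$.
Consequently
\[
 |\dot z-\Lambda|+|\eps\dot\alpha-\pa_{\hmu}H|\le C\eps^Nm\,.
\]
This implies $m\le C+C\eps^Nm$. Since $N\ge1$, the quantity $m$ is bounded for small $\eps$, and
$|\dot z-\Lambda|\le C\eps^N$ follows. \qed

\section{Conclusion}\label{sec:concl}

The existence theorem of variational averaging follows from the identity \eqref{identity} and the
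linear system \eqref{system}, which is the same at every order $n\ge1$. The identity removes the
singular factor $1/\eps$ and the potentials in one step. Gauge independence and the count of
derivatives then need no knowledge of the higher Taylor coefficients, and the error bound follows
from Gronwall's inequality.

As in \cite{Possanner}, the order $N$ is arbitrary but finite, the fields are prescribed, and they
vary on scales long compared with the gyro-radius. We make no claim about convergence as
$N\to\infty$ or about finite Larmor radius effects.

\end{document}
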